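\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\BM}{\mathsf{BM}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\Emp}{\textsc{Empty}}
\newcommand{\Non}{\textsc{Nonempty}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\BBB}{\mathbb{B}}
\newcommand{\cccc}{\mathfrak{c}}

\begin{document}

\title[Winning strategies without winning tactics]{Winning strategies without winning tactics in the Banach--Mazur game}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Brian, Dow, Milovich and Yengulalp proved from $\GCH+\square$ that if \Non{} has a winning strategy in the Banach--Mazur game on a regular space, then she has one that uses only the last two moves of her opponent. We show that this statement is independent of $\ZFC$. In fact, every model of set theory has a ccc extension containing a zero-dimensional space on which \Non{} has a winning strategy, but no winning $k$-tactic for any $k$. The conclusion persists if tactics are given countably many memory states, or any other number of states fixed in advance. The proof combines an elementary submodel argument with dominating and random reals.
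\end{abstract}

\maketitle

\section{Introduction}

This article concerns the following problem, which grew out of work of Debs \cite{debs} and of Telg\'arsky's survey \cite{telgarsky} (see also \cite{bjs} and \cite{bdmy}). In the \emph{Banach--Mazur game} $\BM(X)$ on a space $X$, the players \Emp{} and \Non{} alternately choose non-empty open sets $U_0\supseteq V_0\supseteq U_1\supseteq V_1\supseteq\cdots$. The sets $V_n$ are chosen by \Non, and she wins if $\bigcap_{n\in\omega}U_n\neq\varnothing$. A \emph{$k$-tactic} is a strategy for \Non{} that depends only on the last $k$ moves of \Emp. The remaining definitions are collected in Section 2.

\begin{question}\label{qtactic}
Suppose that $X$ is regular and that \Non{} has a winning strategy in $\BM(X)$. Must she have a winning $2$-tactic? Must she at least have a winning $k$-tactic for some $k$?
\end{question}

It matters here that \Non{} does not see her own moves: a winning strategy can always be replaced by one that depends only on the last move of each player (see \cite{galvintelgarsky} and \cite{debs}). It also matters that $k$ may exceed $1$, by the following result from \cite{debs}.

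\begin{theorem}[Debs]\label{dtheorem}
There is a Tychonoff space $X$ such that \Non{} has a winning $2$-tactic in $\BM(X)$, but no winning $1$-tactic.
\end{theorem}

Telg\'arsky conjectured in \cite{telgarsky} that $(k+1)$-tactics can be separated from $k$-tactics in this way for every $k$. The main result of \cite{bdmy} points in the opposite direction, and it appears to be the strongest one known about Question \ref{qtactic}.

\begin{theorem}[Brian, Dow, Milovich, Yengulalp]\label{bdmytheorem}
Assume $\GCH+\square$. If $X$ is regular and \Non{} has a winning strategy in $\BM(X)$, then she has a winning $2$-tactic.
\end{theorem}

The proof of Theorem \ref{bdmytheorem} passes through a principle about partial orders. This principle fails if $\mathfrak{b}>\omega_1$ (see \cite{bdmy}), and relative to large cardinals it can even fail under $\GCH$ (see \cite{bds}). However, its failure only obstructs one way of producing $2$-tactics. To our knowledge, no counterexample to either part of Question \ref{qtactic} was known in any model.

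We will show that both parts consistently have a negative answer (see Theorem \ref{main}), and hence that both are independent of $\ZFC$ (see Corollary \ref{independent}). Our example is zero-dimensional and ccc, and it also defeats tactics that know the number of the round. Since it has no winning $k$-tactic at all, it does not decide whether Telg\'arsky's conjecture is consistent.

The idea is to attach a random real to each ordinal below a cardinal $\kappa$. The moves of \Emp{} determine an increasing sequence of such ordinals, and in order to win \Non{} must match infinitely often the real attached to some sufficiently large ordinal. This is easy if she remembers the whole play. Using suitably closed elementary submodels, as in \cite{medinizdomskyy}, we will find a sequence along which a given tactic eventually forgets each of the relevant ordinals for good (see Corollary \ref{window}).

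\section{Notation and terminology}

Regular spaces and zero-dimensional spaces are assumed to be $\mathsf{T}_1$. A \emph{$\pi$-base} for a space is a family of non-empty open sets such that every non-empty open set contains one of them. A family of sets is \emph{$\sigma$-centered} if it is a countable union of families with the finite intersection property. A space with a $\sigma$-centered $\pi$-base is ccc.

The letter $k$ always denotes a positive integer. We write $S^{\leq k}$ for the set of non-empty sequences from $S$ of length at most $k$, and $\last_k(a_0,\ldots,a_n)$ for the sequence consisting of the last $\min\{k,n+1\}$ terms of $(a_0,\ldots,a_n)$. An ordinal is identified with the set of its predecessors. For $f,g\in\omega^\omega$, the relations $f<^*g$ and $f=^*g$ mean that $f(i)<g(i)$, respectively $f(i)=g(i)$, for all but finitely many $i$.

Let $\OO$ be the family of non-empty open subsets of a space $X$, and let $\lambda\geq 1$ be a cardinal. A \emph{$(k,\lambda)$-tactic} is a function
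$$
\tau:\lambda\times\OO^{\leq k}\longrightarrow\lambda\times\OO
$$
such that the second coordinate of $\tau(m,\vec{U})$ is always a subset of the last term of $\vec{U}$. A play \emph{follows} $\tau$ if there are $m_n\in\lambda$ such that $m_0=0$ and
$$
\tau(m_n,\last_k(U_0,\ldots,U_n))=(m_{n+1},V_n)
$$
for every $n$. We say that $\tau$ is \emph{winning} if \Non{} wins every play that follows it. One should think of $m_n$ as the state of a memory that \Non{} carries from one round to the next. A $k$-tactic is the same thing as a $(k,1)$-tactic. If $\lambda$ is infinite, then every $k$-tactic can be regarded as a $(k,\lambda)$-tactic, even if it is allowed to depend on the number of the round.

Elementary submodels are taken in $H(\chi)$ for a large enough regular cardinal $\chi$ (see \cite{dow}). Such a model $M$ is \emph{$\mu$-closed} if all of its subsets of size at most $\mu$ belong to it. Every subset of $H(\chi)$ of size at most $2^\mu$ is contained in a $\mu$-closed elementary submodel of size $2^\mu$. Our references for forcing are \cite{bartoszynskijudah} and \cite{kunen}.

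\section{An elementary submodel argument}

The key step in the proof of \cite[Theorem 4.3]{medinizdomskyy}, which builds on work of De la Vega \cite{delavega}, deals with a point in the closure of $X\cap M$, where $M$ is an $\omega$-closed elementary submodel. What one needs to know about this point is determined by a countable subset of $M$. That subset belongs to $M$, so elementarity replaces a witness outside $M$ by a witness inside $M$. In this section, we apply a similar step to the ordinal $\delta=\kappa\cap M$, which lies in the closure of $\kappa\cap M$ in $\kappa$. The role of tightness is played by a bound on the values of a set mapping. In this setting the argument is related to the usual proof of the Erd\H{o}s--Rado theorem, and Theorem \ref{free} is a variant of the free set theorems of Erd\H{o}s and Hajnal \cite{erdoshajnal}.

\begin{lemma}\label{avoid}
Let $\lambda<\kappa$ be infinite cardinals with $\kappa$ regular. Assume that $M$ is a $\lambda^+$-closed elementary submodel such that $\kappa\in M$ and $\delta=\kappa\cap M\in\kappa$. Let $\UU=\{A\in M:\delta\in A\subseteq\kappa\}$, and let $K:\delta\longrightarrow[\kappa]^{\leq\lambda}$ be any function. Then there exists $\gamma<\delta$ such that, for every $A\in\UU$ and every $B\in[\delta\setminus\gamma]^{\leq\lambda}$, some $\alpha\in A\cap\delta$ satisfies $K(\alpha)\cap B=\varnothing$.
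\end{lemma}
\begin{proof}
The intersection of a non-empty family of at most $\lambda^+$ members of $\UU$ belongs to $M$, because $M$ is $\lambda^+$-closed. This intersection contains the point $\delta$, so by elementarity it contains an ordinal less than $\delta$.

Call $B\in[\delta]^{\leq\lambda}$ \emph{unavoidable} if there exists $A_B\in\UU$ such that $K(\alpha)\cap B\neq\varnothing$ for every $\alpha\in A_B\cap\delta$. By the first paragraph, unavoidable sets are non-empty. Moreover, there cannot be $\lambda^+$ pairwise disjoint unavoidable sets. Otherwise the corresponding sets $A_B$ would have a common element $\alpha<\delta$, and $K(\alpha)$ would meet $\lambda^+$ pairwise disjoint sets.

Let $C$ be the union of a maximal pairwise disjoint family of unavoidable sets. Then $C\in[\delta]^{\leq\lambda}$, hence $C\in M$. Since $C$ is bounded in $\kappa$, the ordinal $\gamma=\sup(C)+1$ belongs to $\kappa\cap M=\delta$. By maximality, no subset of $\delta\setminus\gamma$ is unavoidable, as required.
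\end{proof}

Given infinite cardinals $\lambda<\kappa$, let $\FF(\kappa,\lambda)$ be the statement that for every function $H:\kappa\times\kappa\longrightarrow[\kappa]^{\leq\lambda}$ there exists a strictly increasing sequence $(\alpha_n:n\in\omega)$ in $\kappa$ with the following properties.
\begin{enumerate}
\item $H(\alpha_n,\alpha_n)\subseteq\alpha_{n+1}$ for every $n$.
\item $H(\alpha_j,\alpha_{j+1})\cap H(\alpha_n,\alpha_{n+1})\subseteq\alpha_0$ whenever $j+1<n$.
\end{enumerate}

\begin{theorem}\label{free}
Let $\lambda$ be an infinite cardinal, and let $\kappa=(2^{\lambda^+})^+$. Then $\FF(\kappa,\lambda)$ holds. Furthermore, it holds for the same cardinals $\kappa$ and $\lambda$ in every ccc forcing extension.
\end{theorem}
\begin{proof}
Fix $H$. Let $M$ be a $\lambda^+$-closed elementary submodel of size $2^{\lambda^+}$ that contains $H$, $\kappa$, and every ordinal less than or equal to $2^{\lambda^+}$. Then $\delta=\kappa\cap M$ is an ordinal less than $\kappa$, and $H(\alpha,\alpha')\subseteq\delta$ for all $\alpha,\alpha'<\delta$. Let $\UU$ and $\gamma$ be given by Lemma \ref{avoid} for the function $K(\alpha)=H(\alpha,\delta)$.

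We will choose $\alpha_n<\delta$ by recursion, starting with $\alpha_0=\gamma$. Set
$$
B_n=\Bigl(\bigcup_{j+1<n}H(\alpha_j,\alpha_{j+1})\Bigr)\setminus\gamma.
$$
Thus $B_0=B_1=\varnothing$, and $B_{n+1}$ is an element of $[\delta\setminus\gamma]^{\leq\lambda}$ that is determined by $\alpha_0,\ldots,\alpha_n$. The inductive hypothesis is that $H(\alpha_n,\delta)\cap B_n=\varnothing$.

Given $\alpha_0,\ldots,\alpha_n$, consider
$$
A=\{\alpha<\kappa:\alpha_n<\alpha,\ H(\alpha_n,\alpha_n)\subseteq\alpha\textrm{ and }H(\alpha_n,\alpha)\cap B_n=\varnothing\}.
$$
Since $B_n\in M$, we have $A\in M$. Since $\delta\in A$ by the inductive hypothesis, it follows that $A\in\UU$. By the choice of $\gamma$, we can pick $\alpha_{n+1}\in A\cap\delta$ such that $H(\alpha_{n+1},\delta)\cap B_{n+1}=\varnothing$. This completes the recursion. Conditions (1) and (2) hold because $\alpha_{n+1}\in A$ at each step.

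Finally, let $H:\kappa\times\kappa\longrightarrow[\kappa]^{\leq\lambda}$ belong to a ccc extension. By the ccc, the ground model contains a function $H':\kappa\times\kappa\longrightarrow[\kappa]^{\leq\lambda}$ such that $H(\alpha,\alpha')\subseteq H'(\alpha,\alpha')$ for all $\alpha,\alpha'$. Any sequence that satisfies (1) and (2) for $H'$ also satisfies them for $H$.
\end{proof}

Although $\FF(\kappa,\lambda)$ only mentions functions of two variables, it is enough to handle any number of consecutive terms.

\begin{corollary}\label{window}
Assume that $\kappa$ is regular and that $\FF(\kappa,\lambda)$ holds. Let $E:\kappa^{\leq k}\longrightarrow[\kappa]^{\leq\lambda}$. Then there exists a strictly increasing sequence $(\rho_n:n\in\omega)$ in $\kappa$ such that the sets $E_n=E(\last_k(\rho_0,\ldots,\rho_n))$ have the following properties.
\begin{enumerate}
\item[(a)] $E_n\subseteq\rho_{n+1}$ for every $n$.
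\item[(b)] Every $\beta\geq\rho_0$ belongs to $E_n$ for only finitely many $n$.
\end{enumerate}
\end{corollary}
\begin{proof}
Since $\kappa>\lambda$ is regular, there is a function $\theta:\kappa\longrightarrow\kappa$ such that $\alpha<\theta(\alpha)$ and $E(w)\subseteq\theta(\alpha)$ for every $\alpha<\kappa$ and $w\in(\alpha+1)^{\leq k}$. Let $I(\alpha)=\{\theta^i(\alpha):i<k\}$, where $\theta^i$ is the $i$-th iterate of $\theta$, and define
$$
H(\alpha,\alpha')=\{\theta^k(\alpha)\}\cup\bigcup\{E(w):w\in(I(\alpha)\cup I(\alpha'))^{\leq k}\}.
$$
Let $(\alpha_j:j\in\omega)$ be given by $\FF(\kappa,\lambda)$ for $H$. Set $\rho_{jk+i}=\theta^i(\alpha_j)$ for $j\in\omega$ and $i<k$.

Condition (1) gives $\theta^k(\alpha_j)<\alpha_{j+1}$. Therefore $\theta(\rho_n)\leq\rho_{n+1}$ for every $n$, which shows that the sequence is strictly increasing and that (a) holds. If $n=(j+1)k+i$ with $i<k$, then all terms of $\last_k(\rho_0,\ldots,\rho_n)$ lie in $I(\alpha_j)\cup I(\alpha_{j+1})$, so $E_n\subseteq H(\alpha_j,\alpha_{j+1})$. By (2), an ordinal $\beta\geq\rho_0=\alpha_0$ belongs to $H(\alpha_j,\alpha_{j+1})$ for at most two values of $j$. This proves (b).
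\end{proof}

\section{The model}

From now on, fix an infinite cardinal $\lambda$, and let $\kappa$ be $(2^{\lambda^+})^+$ as computed in the ground model. In this section, we describe a two-step ccc extension and isolate the two facts about random reals that will be needed.

First, let $W$ be the extension of the ground model by the finite support iteration of Hechler forcing of length $\kappa$. In $W$, the cardinal $\kappa$ is regular, and $\FF(\kappa,\lambda)$ holds by Theorem \ref{free}. The generic reals form a sequence $(f_\alpha:\alpha<\kappa)\in W$ of elements of $\omega^\omega$ such that $f_\alpha<^*f_\beta$ whenever $\alpha<\beta$. By changing its first term, we may assume that $f_0$ is constantly $0$.

Next, let $Q=\prod_{i\in\omega}\{0,\ldots,2^i-1\}$ with the product of the uniform probability measures, and let $\BBB$ be the measure algebra of $Q^\kappa$ in $W$. For $S\subseteq\kappa$ in $W$, let $\BBB_S$ be the complete subalgebra generated by the coordinates in $S$. Fix a filter $G$ that is $\BBB$-generic over $W$, let $(c_\beta:\beta<\kappa)$ be the resulting generic point of $Q^\kappa$, and set
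$$
W_\beta=W[G\cap\BBB_{\kappa\setminus\{\beta\}}]
$$
for $\beta<\kappa$. We will use the following standard facts (see \cite{kunen} or \cite[Chapter 3]{bartoszynskijudah}).
\begin{itemize}
\item In $W$, the algebra $\BBB$ is ccc, and each of its elements belongs to $\BBB_S$ for some countable $S$.
\item Each $c_\beta$ is random over $W_\beta$. That is, it belongs to no null Borel subset of $Q$ coded in $W_\beta$.
\end{itemize}
For $y\in\omega^\omega\cap W[G]$, define
$$
L(y)=\{\beta<\kappa:y(i)=c_\beta(i)\textrm{ for infinitely many }i\}.
$$

\begin{lemma}\label{random}
Let $\beta<\kappa$. If $y\in\omega^\omega\cap W_\beta$ then $\beta\notin L(y)$.
\end{lemma}
\begin{proof}
The set $\{c\in Q:c(i)=y(i)\}$ has measure at most $2^{-i}$. By the Borel--Cantelli lemma, the set of all $c\in Q$ that agree with $y$ infinitely often is null. It is a Borel set coded in $W_\beta$, so it does not contain $c_\beta$.
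\end{proof}

\begin{lemma}\label{support}
Let $D,R\in W$, and let $\sigma:D\longrightarrow R$ be a function in $W[G]$. Then there are functions $S:D\longrightarrow[\kappa]^{\leq\omega}$ and $T:D\longrightarrow[R]^{\leq\omega}$ in $W$ such that $\sigma(a)\in T(a)$ for every $a\in D$, and
$$
\sigma\upharpoonright\{a\in D:\beta\notin S(a)\}\in W_\beta
$$
for every $\beta<\kappa$.
\end{lemma}
\begin{proof}
Fix a name $\dot{\sigma}$ for $\sigma$ that every condition forces to be a function from $D$ to $R$. Working in $W$, let $b_{a,r}\in\BBB$ be the Boolean value of the statement $\dot{\sigma}(\check{a})=\check{r}$, and let $T(a)=\{r\in R:b_{a,r}\neq 0\}$. Each $T(a)$ is countable by the ccc. Hence we can choose countable sets $S(a)$ such that $b_{a,r}\in\BBB_{S(a)}$ for every $r\in T(a)$.

Clearly $\sigma(a)\in T(a)$. If $\beta\notin S(a)$, then $\sigma(a)$ is the unique $r\in T(a)$ such that $b_{a,r}\in G\cap\BBB_{\kappa\setminus\{\beta\}}$. This defines the required restriction of $\sigma$ inside $W_\beta$.
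\end{proof}

\section{The space}

In this section, we work in $W[G]$. We construct the space and show that \Non{} has a winning strategy on it (see Theorem \ref{strategy}). Two of the ingredients have been used before. Requiring \Non{} to keep track of reals attached to earlier moves of \Emp{} is the idea behind Theorem \ref{dtheorem}, and the fact that long $<^*$-chains obstruct the coding of earlier moves is behind the result on $\mathfrak{b}>\omega_1$ in \cite{bdmy}.

Let $P$ be the set of all triples $p=(s,t,g)$ such that $s,t\in\omega^{<\omega}$ have the same length, $g\in\omega^\omega$, and $g=^*f_\alpha$ for some $\alpha<\kappa$. This $\alpha$ is unique. We call it the \emph{rank} of $g$ and of $p$, and denote it by $\rk(g)$ or $\rk(p)$. Observe that $P\in W$, and that $P$ has only countably many elements of each rank. The pointwise maximum of finitely many functions that have a rank also has a rank, namely the largest of theirs.

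Let $X=\{(x,y)\in\omega^\omega\times\omega^\omega:L(y)\neq\varnothing\}$. For $p=(s,t,g)\in P$, let $[p]=[s,t,g]$ be the set of all $(x,y)\in X$ that satisfy the following conditions.
\begin{enumerate}
\item[(i)] $s\subseteq x$ and $t\subseteq y$.
\item[(ii)] $x(i)\geq g(i)$ for every $i\geq|s|$.
\item[(iii)] There exists $\beta\in L(y)$ such that $\beta\geq\rk(g)$.
\end{enumerate}
Give $X$ the topology generated by the sets $[p]$ and $X\setminus[p]$ for $p\in P$.

\begin{lemma}\label{stems}
Each $[p]$ is non-empty. If $[s,t,g]\subseteq[s',t',g']$ then $s'\subseteq s$ and $t'\subseteq t$.
\end{lemma}
\begin{proof}
Given $(s,t,g)\in P$, extend $s$ and $t$ to $x$ and $y$ by setting $x(i)=g(i)$ and $y(i)=c_{\rk(g)}(i)$ for $i\geq|s|$. Then $(x,y)\in[s,t,g]$, and this remains true if $y(|s|)$ is changed arbitrarily. Therefore $[s,t,g]\subseteq[s',t',g']$ implies $|s'|\leq|s|$. The rest follows from (i).
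\end{proof}

\begin{lemma}\label{pibase}
The space $X$ is zero-dimensional and has weight at most $\kappa$. The family $\{[p]:p\in P\}$ is a $\sigma$-centered $\pi$-base for $X$.
\end{lemma}
\begin{proof}
The topology is generated by at most $\kappa$ clopen sets. The sets $[s,t,f_0]$ are just the traces on $X$ of the usual basic open subsets of $\omega^\omega\times\omega^\omega$, so they separate points. For fixed $s$ and $t$, the sets $[s,t,g]$ have the finite intersection property, as one sees by taking pointwise maxima.

It remains to find $p\in P$ such that $[p]\subseteq Y$, given a non-empty set of the form
$$
Y=\bigcap_{j<a}[s_j,t_j,g_j]\setminus\bigcup_{j<b}[u_j,v_j,h_j].
$$
Since $X=[\varnothing,\varnothing,f_0]$, we may assume that $a\geq 1$. Fix $(x,y)\in Y$, and let $g$ be the pointwise maximum of the $g_j$. Then $L(y)$ contains an ordinal $\beta\geq\rk(g)$. Hence, if $\rk(h_j)\leq\rk(g)$, the point $(x,y)$ must violate (i) or (ii) for $(u_j,v_j,h_j)$. Choose $\ell\in\omega$ larger than every $|s_j|$ and every $|u_j|$, and so large that each of these violations is witnessed by $(x\upharpoonright\ell,y\upharpoonright\ell)$. Then choose $\ell'\geq\ell$ such that $g(\ell')<h_j(\ell')$ for every $j<b$ with $\rk(h_j)>\rk(g)$.

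Extend $x\upharpoonright\ell$ and $y\upharpoonright\ell$ to sequences $s$ and $t$ of length $\ell'+1$ by setting $s(i)=g(i)$ and $t(i)=0$ for $\ell\leq i\leq\ell'$. Let $(x',y')\in[s,t,g]$. This point agrees with $(x,y)$ below $\ell$, it satisfies $x'(i)\geq g(i)$ for $i\geq\ell$, and it satisfies (iii) for $g$. So it belongs to every $[s_j,t_j,g_j]$. It belongs to no $[u_j,v_j,h_j]$, by the choice of $\ell$ if $\rk(h_j)\leq\rk(g)$ and by the choice of $\ell'$ otherwise. Thus $[s,t,g]\subseteq Y$.
\end{proof}

\begin{theorem}\label{strategy}
\Non{} has a winning strategy in $\BM(X)$.
\end{theorem}
\begin{proof}
Using Lemma \ref{pibase}, fix $p(U)\in P$ with $[p(U)]\subseteq U$ for every non-empty open set $U$. Suppose that \Emp{} has played $U_0,\ldots,U_n$. For $j\leq n$, write $p(U_j)=(s_j,t_j,g_j)$, $\ell_j=|s_j|$ and $\beta_j=\rk(g_j)$. Extend $s_n$ and $t_n$ to sequences $s'_n$ and $t'_n$ of length $\ell_n+n+1$ by setting
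$$
s'_n(\ell_n+j)=g_n(\ell_n+j)\quad\textrm{and}\quad t'_n(\ell_n+j)=c_{\beta_j}(\ell_n+j)
$$
for $j\leq n$. Let \Non{} respond with $V_n=[s'_n,t'_n,g_n]$. This is a legal move, since $\varnothing\neq V_n\subseteq[p(U_n)]\subseteq U_n$.

Consider a play that follows this strategy. By Lemma \ref{stems}, we have $s'_n\subseteq s_{n+1}$ and $t'_n\subseteq t_{n+1}$ for every $n$. So $x=\bigcup_{n\in\omega}s_n$ and $y=\bigcup_{n\in\omega}t_n$ belong to $\omega^\omega$. For each $j$, the reals $y$ and $c_{\beta_j}$ agree at $\ell_n+j$ for every $n\geq j$, hence $\beta_j\in L(y)$.

We will finish by checking that $(x,y)\in[p(U_n)]$ for every $n$. Conditions (i) and (iii) have just been verified. For (ii), fix $i\geq\ell_n$ and pick $n'>n$ such that $\ell_{n'}>i$. Any point $(x',y')$ of $[p(U_{n'})]$ belongs to $V_n\subseteq[p(U_n)]$, so $x(i)=x'(i)\geq g_n(i)$.
\end{proof}

\section{Defeating tactics}

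In this section, we complete the negative answer to Question \ref{qtactic} (see Theorem \ref{main}). Corollary \ref{window} will supply the ranks of the moves of \Emp, and Lemmas \ref{random} and \ref{support} will show that the resulting play has empty intersection.

\begin{theorem}\label{notactic}
In $W[G]$, there is no $k$ such that \Non{} has a winning $(k,\lambda)$-tactic in $\BM(X)$.
\end{theorem}
\begin{proof}
Fix $k$ and a $(k,\lambda)$-tactic $\tau$. Let $D=\lambda\times P^{\leq k}$ and $R=\lambda\times P$, and note that $D,R\in W$. By Lemma \ref{pibase}, there is a function $\sigma:D\longrightarrow R$ with the following property: whenever $\tau(m,([q_0],\ldots,[q_j]))=(m',V)$, we have $\sigma(m,(q_0,\ldots,q_j))=(m',q)$ for some $q$ such that $[q]\subseteq V$. Let $S,T\in W$ be given by Lemma \ref{support} for $\sigma$.

We first work in $W$. For $w=(\xi_0,\ldots,\xi_j)\in\kappa^{\leq k}$, let $D_w$ be the set of all $(m,(q_0,\ldots,q_j))\in D$ such that $\rk(q_i)=\xi_i$ for every $i\leq j$. Since $|D_w|\leq\lambda$, the set
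$$
E(w)=\bigcup_{a\in D_w}\bigl(S(a)\cup\{\rk(q):(m',q)\in T(a)\}\bigr)
$$
has size at most $\lambda$. Apply Corollary \ref{window} in $W$ to obtain a sequence $(\rho_n:n\in\omega)\in W$ and the corresponding sets $E_n$.

Now return to $W[G]$. By recursion, we will define $m_n\in\lambda$ and $p_n=(s_n,t_n,g_n)\in P$ such that $\rk(p_n)=\rho_n$. Start with $m_0=0$ and $p_0=(\varnothing,\varnothing,f_{\rho_0})$. Given $m_n$ and $p_0,\ldots,p_n$, let
$$
a_n=(m_n,\last_k(p_0,\ldots,p_n)).
$$
Write $\sigma(a_n)=(m_{n+1},q_n)$, where $q_n=(u,v,h)$, and set
$$
p_{n+1}=\bigl(u^\frown h(|u|),\ v^\frown 0,\ \max\{h,f_{\rho_{n+1}}\}\bigr).
$$
Since $a_n\in D_w$ for $w=\last_k(\rho_0,\ldots,\rho_n)$, we have $S(a_n)\subseteq E_n$ and $\rk(h)\in E_n$. In particular $\rk(h)<\rho_{n+1}$ by (a). It follows that $\rk(p_{n+1})=\rho_{n+1}$ and $[p_{n+1}]\subseteq[q_n]$.

Let $U_n=[p_n]$. By the choice of $\sigma$, there are sets $V_n$ such that
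$$
\tau(m_n,\last_k(U_0,\ldots,U_n))=(m_{n+1},V_n)\quad\textrm{and}\quad U_{n+1}\subseteq[q_n]\subseteq V_n\subseteq U_n.
$$
So $U_0,V_0,U_1,V_1,\ldots$ is a play that follows $\tau$. By Lemma \ref{stems} and the definition of $p_{n+1}$, each $t_{n+1}$ properly extends $t_n$. Let $y=\bigcup_{n\in\omega}t_n\in\omega^\omega$.

We claim that $L(y)\subseteq\rho_0$. Fix $\beta$ with $\rho_0\leq\beta<\kappa$. By (b), there exists $N\in\omega$ such that $\beta\notin E_n$ for every $n\geq N$. Hence, for $n\geq N$, the argument $a_n$ belongs to the domain of
$$
\sigma_\beta=\sigma\upharpoonright\{a\in D:\beta\notin S(a)\},
$$
which is an element of $W_\beta$. From step $N$ onwards, the recursion above uses only $\sigma_\beta$, the sequences $(\rho_n:n\in\omega)$ and $(f_\alpha:\alpha<\kappa)$, and the finitely many objects $m_N,p_0,\ldots,p_N$. Apart from $\sigma_\beta$, all of these belong to $W$. Therefore the recursion can be carried out in $W_\beta$, with the same result. This shows that $y\in W_\beta$, so $\beta\notin L(y)$ by Lemma \ref{random}. The claim is proved.

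By (i), any point of $\bigcap_{n\in\omega}U_n$ would have $y$ as its second coordinate. By the claim and (iii), no such point belongs to $U_0=[\varnothing,\varnothing,f_{\rho_0}]$. Hence $\bigcap_{n\in\omega}U_n=\varnothing$, and $\tau$ is not winning.
\end{proof}

\begin{theorem}\label{main}
Let $\lambda$ be an infinite cardinal, and let $\kappa=(2^{\lambda^+})^+$. Then, in some ccc forcing extension, there exists a zero-dimensional space $X$ with the following properties.
\begin{itemize}
\item $X$ has weight at most $\kappa$ and a $\sigma$-centered $\pi$-base.
\item \Non{} has a winning strategy in $\BM(X)$.
\item For every $k$, \Non{} has no winning $(k,\lambda)$-tactic in $\BM(X)$. In particular, she has no winning $k$-tactic.
\end{itemize}
\end{theorem}
\begin{proof}
The model $W[G]$ is obtained by a two-step iteration of ccc forcings, so it is a ccc extension. Apply Lemma \ref{pibase}, Theorem \ref{strategy} and Theorem \ref{notactic}.
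\end{proof}

\begin{corollary}\label{independent}
If $\ZFC$ is consistent, then each of the following statements is independent of $\ZFC$.
\begin{itemize}
\item For every regular space $X$, if \Non{} has a winning strategy in $\BM(X)$ then she has a winning $2$-tactic.
\item For every regular space $X$, if \Non{} has a winning strategy in $\BM(X)$ then she has a winning $k$-tactic for some $k$.
\end{itemize}
Moreover, both statements can fail while $\cccc=\omega_3$ and $\square_\mu$ holds for every uncountable cardinal $\mu$.
\end{corollary}
\begin{proof}
The constructible universe satisfies $\GCH+\square$, so both statements hold there by Theorem \ref{bdmytheorem}. Now take it as the ground model in Theorem \ref{main}, with $\lambda=\omega$ and hence $\kappa=\omega_3$. Both statements fail in the extension. Each of the two steps is a ccc forcing with a dense subset of size $\omega_3$ that adds $\omega_3$ reals, so $\cccc=\omega_3$ there. Since cardinals are preserved, every $\square_\mu$-sequence of the ground model remains a $\square_\mu$-sequence.
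\end{proof}

\end{document}
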